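\documentclass[aps,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Convergence of iterations and universal width bounds for dispersion-managed solitons with zero average dispersion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Solitons of the path-averaged Gabitov-Turitsyn equation are considered for a two-step dispersion map of strength $s$. At zero average dispersion, iteration of this equation is proved either to converge to a soliton or to split the pulse into finitely many receding solitons. Splitting is excluded by an explicit test, which all Gaussians $\exp(-\beta t^2/2)$ with $0.42\le\beta s\le57$ pass. Every soliton is shown to have mean-square width at least $\sqrt3\,s/(4e^2)$, so narrow solitons with $\beta s\gg1$ do not exist. A weighted form of this bound holds for positive average dispersion. For every variationally stable soliton the ratio of bandwidth to duration lies between $0.86/s$ and $4.25/s$.
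\end{abstract}

\maketitle

\noindent{\it OCIS codes:} 060.2330, 060.5530, 060.4370, 190.5530.

\medskip

Fiber lines made of alternating spans of opposite dispersion \cite{lin} carry breathing pulses, called dispersion-managed (DM) solitons, even when the dispersion averages to zero. The width of these pulses limits how densely bits can be packed. In dimensionless variables the pulse envelope $\Psi$ obeys
\begin{equation}
i\Psi_z+d(z)\Psi_{tt}+|\Psi|^2\Psi=0 .
\end{equation}
Let $d(z)=d_0\pm d_1$ on the two halves of a period $L$, so that $d_0$ is the average dispersion and $s=d_1L/2$ is the map strength. For weak nonlinearity the slow evolution is governed by the Gabitov-Turitsyn equation $i\psi_z+d_0\psi_{tt}+Q(\psi)=0$ \cite{gt,ab}. Its solitons $\psi=A(t)e^{i\lambda z}$ satisfy
\begin{equation}\label{sol}
\lambda A-d_0A_{tt}=Q(A),\qquad Q(f)=\big\langle T_{-r}\big(|T_rf|^2T_rf\big)\big\rangle .
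\end{equation}
Here $T_r=\exp(ir\partial_t^2)$, and $\langle\cdot\rangle$ is the average over $-a<r<a$ with $a=s/2$. Below, a soliton is any nonzero complex solution of (\ref{sol}) with $\lambda>0$ that belongs to $L^2$ if $d_0=0$ and to $H^1$ if $d_0>0$.

For $d_0=0$ Lushnikov \cite{l2000} proposed to solve (\ref{sol}) by the iteration
\begin{equation}\label{it}
f_{n+1}=S(f_n),\qquad S(f)=Q(f)/\|Q(f)\|,
\end{equation}
starting from a Gaussian $f_0\propto\exp(-\beta t^2/2)$. Here $\|\cdot\|$ is the $L^2$ norm, and other normalizations only rescale the iterates. He observed convergence numerically and estimated from the first iterate that the soliton has the universal value $\beta s=2.393\ldots$. He left open whether there are also narrow solitons, $\beta s\gg1$, as assumed in the theory of Zakharov and Manakov \cite{zm}. The question was raised both for $d_0=0$ and for $d_0\ne0$.

Versions of (\ref{it}) became the usual way to compute DM solitons \cite{pel,l2001}. The convergence theorem for schemes of this type \cite{ps} is local, and it requires spectral information about the solution being sought. Existence of DM solitons was proved variationally in \cite{zgjt} for $d_0>0$ and in \cite{kunze,hl} for $d_0=0$. For $d_0\ge0$ every soliton and its Fourier transform decay exponentially \cite{ehl,gh}, so solitons are Schwartz functions; this fact is used below. A recent account, with a periodic analogue, is given in \cite{hhmv}. To my knowledge, neither convergence of (\ref{it}) from an explicit pulse nor a universal lower bound on the soliton width has been proved.

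Here both are obtained. Let $(f,g)=\mathrm{Re}\int f^*g\,dt$. Orthogonality and derivatives refer to this real scalar product. Put
\begin{equation}
\Phi(f)=\Big\langle\int|T_rf|^4dt\Big\rangle,\qquad \Lambda=\frac1{2\sqrt s},\qquad
W_\zeta f(t)=e^{i\kappa t}f(t-\tau),\quad\zeta=(\tau,\kappa).
\end{equation}
Denote by $\Delta t$ and $\Delta\omega$ the root-mean-square (rms) duration and bandwidth of a pulse. For a Gaussian, $\Delta t^2=1/(2\beta)$ and $\Delta\omega^2=\beta/2$. A soliton with $d_0=0$ will be called stable if
\begin{equation}\label{stab}
(g,Q'(A)g)\le\lambda\|g\|^2\quad\text{whenever }(A,g)=0 .
\end{equation}
This is stability in the variational sense: every local maximizer of $\Phi$ at fixed energy $\|A\|^2$ satisfies (\ref{stab}). The results are as follows.

(i) For any $f_0$ with $\|f_0\|=1$, the numbers $\Phi(f_n)$ increase to a limit $\lambda>0$, and there are two possibilities. In the first, $\|f_n-A\|=O(n^{-\gamma})$ for some $\gamma>0$ and some soliton $A$ with $Q(A)=\lambda A$. In the second, every subsequence has a further subsequence along which
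\begin{equation}\label{split}
\Big\|f_n-\sum_{l=1}^kW_{\zeta_n^l}A_l\Big\|\to0,\qquad Q(A_l)=\lambda A_l\neq0,\qquad|\zeta_n^l-\zeta_n^{l'}|\to\infty\quad(l\ne l'),
\end{equation}
with $2\le k\le\Lambda/\lambda$. The first possibility holds as soon as $\Phi(f_N)>\Lambda/2$ for one $N$. In particular it holds for every Gaussian with $0.42\le\beta s\le57$, and the convergence is then also uniform in $t$.

(ii) The initial pulses whose iterates converge to an unstable soliton form a meagre subset of $L^2$, that is, a countable union of nowhere dense sets.

(iii) For $d_0\ge0$ and any choice of the time origin, every soliton satisfies
\begin{equation}\label{width}
\frac{\int t^2\big(\lambda|A|^2+d_0|A_t|^2\big)dt}{\int\big(\lambda|A|^2+d_0|A_t|^2\big)dt}\ \ge\ \frac{\sqrt3}{4e^2}\,s=0.0586\ldots\,s .
\end{equation}
For $d_0=0$ this gives $\Delta t^2\ge\sqrt3\,s/(4e^2)$, and in addition $\Delta\omega^2\ge\sqrt3/(4s)$.

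(iv) For $d_0=0$ every stable soliton satisfies
\begin{equation}\label{window}
\frac{\sqrt3}{2}\ \le\ \frac{s\,\Delta\omega}{\Delta t}\ \le\ \sinh\frac{5\sqrt5}{3\sqrt3}=4.241\ldots
\end{equation}
The quantity in the middle equals $\beta s$ for a Gaussian.

Some properties of $Q$ are needed first. The sharp Strichartz inequality \cite{car} states that
$\int_{\mathbb R}(\int|T_rf|^4dt)^2dr\le\|f\|^8/4$. By the Cauchy-Schwarz inequality,
\begin{equation}\label{bound}
\Phi(f)\le\Lambda\|f\|^4 .
\end{equation}
Thus $\Phi$ is a continuous convex quartic form with gradient $4Q$, and $|(Q(f),g)|\le\Phi(f)^{3/4}\Phi(g)^{1/4}$. By Galilean invariance, $Q$ commutes with all $W_\zeta$. These operators form a group up to phase factors and tend weakly to zero as $|\zeta|\to\infty$. With $u=T_rf$ and $v=T_rg$, the symmetric operator $Q'(f)$ is given by
\begin{equation}\label{hess}
Q'(f)g=\big\langle T_{-r}(2|u|^2v+u^2v^*)\big\rangle,\qquad
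(g,Q'(f)g)=\Big\langle\int\big[2|u^*v|^2+\mathrm{Re}\,(u^*v)^2\big]dt\Big\rangle .
\end{equation}
Setting $I(f,g)=\langle\int|uv|^2dt\rangle$, one finds
\begin{equation}\label{QI}
(g,Q'(f)g)\ge I(f,g),\qquad\|Q'(f)g\|\le3\Lambda^{1/2}\|f\|\,I(f,g)^{1/2}.
\end{equation}

To study $I$, regard $uv$ as the restriction of a two-dimensional free wave to the diagonal, as in \cite{hz}. Let $F(x,y)=f\big((x+y)/\sqrt2\big)\,g\big((x-y)/\sqrt2\big)$. The evolution in $x$ is unitary and drops out, so that
\begin{equation}\label{IG}
I(f,g)=\frac1{\sqrt2\,s}\int\|\Gamma F(x,\cdot)\|^2_{L^2(-a,a)}\,dx,
\end{equation}
where, with the unitary Fourier transform,
\begin{equation}\label{Gamma}
\Gamma h(r)=(T_rh)(0)=\frac1{\sqrt{2\pi}}\int_0^\infty e^{-irE}\,\frac{\hat h(\sqrt E)+\hat h(-\sqrt E)}{2\sqrt E}\,dE .
\end{equation}
The part $E<E_0$ of (\ref{Gamma}) is a Hilbert-Schmidt operator. By Plancherel's theorem in $r$, the remaining part has norm at most $E_0^{-1/4}$. Hence $\Gamma:L^2(\mathbb R)\to L^2(-a,a)$ is compact.

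Let $G_\zeta=W_\zeta(\pi^{-1/4}e^{-t^2/2})$ and $Vf(\zeta)=|\int G_\zeta^*f\,dt|$, so that $\int(Vf)^2d\zeta=2\pi\|f\|^2$. The $G_\zeta$ span a dense subspace. Therefore $\Gamma$ is a norm limit of finite sums of operators $h\mapsto c(r)\int G^*_\xi h\,dy$. Rotation by $45^\circ$ takes a product of two Gaussians $G$ to another such product, whence
\[
\int\Big|\int G_\xi^*(y)F(x,y)\,dy\Big|^2dx=\frac1\pi\int Vf(\zeta)^2\,Vg(\zeta-\sqrt2\,\xi)^2\,d\zeta .
\]
So for every $\varepsilon>0$ there are a constant $C_\varepsilon$ and finitely many points $\xi_l$ such that, for all $f$ and $g$,
\begin{equation}\label{comp}
I(f,g)\le\varepsilon\|f\|^2\|g\|^2+C_\varepsilon\sum_l\int Vf(\zeta)^2\,Vg(\zeta-\xi_l)^2\,d\zeta .
\end{equation}
Three facts follow.

(a) If $g_n\to0$ weakly, then $I(f,g_n)\to0$, by (\ref{comp}) and dominated convergence. By (\ref{QI}), $Q'(f)$ is compact. Also, $Q$ takes weakly convergent sequences to weakly convergent ones, because
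\[
|(Q(h_n)-Q(h),g)|\le\tfrac32\big[\Phi(h_n)^{1/2}+\Phi(h)^{1/2}\big]I(g,h_n-h)^{1/2}.
\]

(b) If $w_n$ is bounded in $L^2$ and $\sup Vw_n\to0$, then $\Phi(w_n)=I(w_n,w_n)\to0$, again by (\ref{comp}).

(c) If $f$ and $g$ are nonzero, then $I(f,g)>0$. Indeed, (\ref{Gamma}) is the boundary value of a function analytic for $\mathrm{Im}\,r<0$. It can vanish on an interval only if the even part of $h$ is zero. Thus $I(f,g)=0$ would give $f(t_1)g(t_2)+g(t_1)f(t_2)=0$. This is impossible, since the squared norm of that function is at least $2\|f\|^2\|g\|^2$. Consequently $Q(f)\ne0$ and $Q'(f)$ is injective for $f\neq0$.

Consider now statement (i). Iteration (\ref{it}) is a power method for the convex functional $\Phi$, and such methods are known to be monotone \cite{boyd}. Put $\mu_n=\|Q(f_n)\|$ and $\delta_n=\|f_{n+1}-f_n\|$. Then $\mu_n-\Phi(f_n)=\mu_n\delta_n^2/2$, and convexity gives
\begin{equation}\label{mono}
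\Phi(f_{n+1})-\Phi(f_n)\ge4(Q(f_n),f_{n+1}-f_n)=2\mu_n\delta_n^2 .
\end{equation}
Since $0<\Phi(f_0)\le\mu_n\le\Lambda$, it follows that $\Phi(f_n)$ increases to some $\lambda>0$, that $\delta_n\to0$, and that $\mu_n\to\lambda$. Hence $\|Q(f_n)-\lambda f_n\|\to0$.

The solitons in (\ref{split}) are extracted one at a time, following the concentration-compactness method \cite{lions,kunze,hl}. Suppose that $k\ge0$ solitons $A_l$ and mutually receding points $\zeta_n^l$ have been found, and that the remainder $w_n=f_n-\sum_lW_{\zeta_n^l}A_l$ satisfies $W_{\zeta_n^l}^{-1}w_n\to0$ weakly for each $l$. Then
\begin{equation}\label{mass}
\sum_l\|A_l\|^2+\|w_n\|^2=1+o(1),\qquad(f_n,w_n)=\|w_n\|^2+o(1).
\end{equation}
If $\sup Vw_n$ does not tend to zero, then along a subsequence there are points $\zeta_n$ for which $W_{\zeta_n}^{-1}w_n$ has a nonzero weak limit $A_{k+1}$. All distances $|\zeta_n-\zeta_n^l|$ tend to infinity, since otherwise strong continuity of $W_\zeta$ would force $A_{k+1}=0$. Therefore $W_{\zeta_n}^{-1}f_n$ has the same weak limit, and (a) gives $Q(A_{k+1})=\lambda A_{k+1}$. This completes the inductive step.

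By (\ref{bound}), $\lambda\|A_l\|^2=\Phi(A_l)\le\Lambda\|A_l\|^4$. Each soliton thus carries energy at least $\lambda/\Lambda$, and by (\ref{mass}) the process stops with $k\le\Lambda/\lambda$. At that stage $\Phi(w_n)\to0$ by (b), so
\[
\lambda\|w_n\|^2=(Q(f_n),w_n)+o(1)\le\Lambda^{3/4}\Phi(w_n)^{1/4}+o(1)\to0 .
\]
This proves (\ref{split}) with some $k$ in the range $1\le k\le\Lambda/\lambda$.

It remains to show that if $k=1$ for a single subsequence, then the whole sequence converges without any shifts. The argument is that of \L ojasiewicz, used for finite-dimensional iterations in \cite{ama}. It rests on the following theorem \cite{simon}. Let $\mathcal F$ be real-analytic near a critical point $A_1$ in a Hilbert space, and let its Hessian at $A_1$ be Fredholm of index zero. Then there are $C,\eta>0$ and $0<\theta<1/2$ such that
\begin{equation}\label{LS}
|\mathcal F(f)-\mathcal F(A_1)|^{1-\theta}\le C\|\nabla\mathcal F(f)\|\qquad\text{for }\|f-A_1\|<\eta .
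\end{equation}
Take $\mathcal F(f)=\Phi(f)/\|f\|^4$. For $k=1$ one has $\|A_1\|=1$ and $\mathcal F(A_1)=\lambda$. The Hessian differs from $4(Q'(A_1)-\lambda)$ by an operator of finite rank, so the theorem applies by (a).

Let $D_n=\lambda-\Phi(f_n)$. If some $D_n=0$, the sequence is constant from then on by (\ref{mono}), so assume $D_n>0$. Note that
$\|\nabla\mathcal F(f_n)\|=4\|Q(f_n)-\Phi(f_n)f_n\|\le4\mu_n\delta_n$, because $\Phi(f_n)f_n$ is the multiple of $f_n$ closest to $Q(f_n)$. While $\|f_n-A_1\|<\eta$, relations (\ref{mono}) and (\ref{LS}) give
\begin{equation}\label{length}
D_n^\theta-D_{n+1}^\theta\ge\theta D_n^{\theta-1}(D_n-D_{n+1})\ge\frac{\theta}{2C}\,\delta_n,\qquad
D_n-D_{n+1}\ge\frac{D_n^{2-2\theta}}{8C^2\Lambda}.
\end{equation}
Choose $N$ in the subsequence so large that $\|W_{\zeta_N^1}^{-1}f_N-A_1\|+2CD_N^\theta/\theta<\eta$. Apply the one fixed operator $W_{\zeta_N^1}^{-1}$ to all the iterates; the result is again an orbit of (\ref{it}). By the first inequality in (\ref{length}) and induction, this orbit stays in the ball for $n\ge N$, and $\sum_{n'\ge n}\delta_{n'}\le2CD_n^\theta/\theta$. Hence $f_n$ converges to some $A$, and $Q(A)=\lambda A$. The second inequality shows that $D_n^{2\theta-1}$ grows at least linearly, which gives the stated rate with $\gamma=\theta/(1-2\theta)$.

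If $\Phi(f_N)>\Lambda/2$, then $\Lambda/\lambda<2$ and only $k=1$ is possible. For a normalized Gaussian,
\begin{equation}
\Phi(f_0)=\Big\langle\sqrt{\frac{\beta}{2\pi(1+4\beta^2r^2)}}\Big\rangle=\frac1{\sqrt{2\pi s}}\,\frac{\operatorname{arcsinh}\sigma}{\sqrt\sigma},\qquad\sigma=\beta s .
\end{equation}
The test therefore reads $\sigma^{-1/2}\operatorname{arcsinh}\sigma>\sqrt{2\pi}/4=0.6266\ldots$. The derivative of the left side has the sign of $2\sigma(1+\sigma^2)^{-1/2}-\operatorname{arcsinh}\sigma$, which changes only once, from plus to minus. The left side equals $0.630\ldots$ at $\sigma=0.42$ and $0.627\ldots$ at $\sigma=57$, so the test is passed on the whole interval. The limit is real and even, because $Q$ preserves these properties.

Uniform convergence follows from a symmetry identity. Let $X$ be either $t$ or $-i\partial_t$. Differentiating $Q(e^{i\varepsilon X}f)=e^{i\varepsilon X}Q(f)$ gives
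\begin{equation}\label{zero}
Q'(f)\,iXf=iXQ(f)\qquad\text{whenever }f,\,Xf\in L^2 .
\end{equation}
If $Xf_0\in L^2$, the functions $h_n=iXf_n$ thus obey $h_{n+1}=K_nh_n$ with $K_n=Q'(f_n)/\mu_n$. These operators converge in norm to the compact operator $K=Q'(A)/\lambda$, and $h=iXA$ satisfies $Kh=h$. Write $K=K'+K''$, where $\|K''\|\le1/2$ and $K'$ is a finite-rank operator built from scalar products with Schwartz functions. Moving $X$ onto those functions shows that $K'(h_n-h)\to0$. Hence
\[
\|h_{n+1}-h\|\le(\tfrac12+o(1))\|h_n-h\|+o(1),
\]
and so $h_n\to h$. For a Gaussian start, then, $f_n\to A$ in $H^1$ and therefore uniformly, and the rms widths converge as well. This finishes the proof of (i).

Statement (ii) is an analogue of the avoidance of saddle points by gradient descent \cite{lsjr}. The usual proof needs an invertible derivative, whereas $S'(f)$ is compact, so density of its range is used instead. One has $S'(f)=\Pi\,Q'(f)/\|Q(f)\|$, where $\Pi$ projects onto the hyperplane orthogonal to $S(f)$. By (c), the symmetric operator $Q'(f)$ has dense range. Moreover $S'(f)f=0$. By the chain rule, for every $N\ge1$ the derivative of $S^N$ at any $f\ne0$ has dense range in the hyperplane orthogonal to $S^N(f)$.

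Let $A$ be an unstable soliton with $\|A\|=1$. Since $Q'(A)A=3\lambda A$, the operator $S'(A)$ is symmetric, compact and nonnegative. It has an eigenvalue greater than one because (\ref{stab}) fails. Let $P$ project onto all such eigenspaces, and let $1+4\epsilon$ be the least of these eigenvalues. Choose a closed ball $B$ about $A$, of radius at most $1/3$, on which $S-S'(A)$ has Lipschitz constant at most $\epsilon$. Suppose that two points of $B$ differ by a vector $g$ in the cone $\|Pg\|\ge\|(1-P)g\|$. Then their images differ by a vector $\tilde g$ with
\[
\|P\tilde g\|\ge(1+2\epsilon)\|Pg\|\ge\|(1-P)\tilde g\| .
\]
The difference stays in the cone and grows geometrically. Two orbits that remain in $B$ therefore cannot differ by a nonzero vector of the cone.

The set of $f\ne0$ such that $S^n(f)\in B$ for all $n\ge N$ is relatively closed. Suppose that it has an interior point $f$, and put $\phi=S^N(f)$. Take a unit vector $\phi'$ in the range of $P$. It is orthogonal to $A$, so $|(\phi',\phi)|\le1/3$. The vector $\phi'-(\phi',\phi)\phi$ is then orthogonal to $\phi$ and lies strictly inside the cone. By density of the range, $(S^N)'(f)g$ lies strictly inside the cone for some $g$. The same holds for $S^N(f+\varepsilon g)-S^N(f)$ with small $\varepsilon>0$, which is a contradiction. So each of these sets is nowhere dense. Since $L^2$ is separable, the interiors of countably many balls $B$ cover all unstable solitons of unit norm. Taking the union over these balls and over $N$ proves (ii).

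The same proofs cover the scheme of \cite{l2001} for $d_0>0$, which up to a scalar factor is $f\mapsto(1-\alpha\partial_t^2)^{-1}Q(f)$ with $\alpha=d_0/\lambda$. This map is the gradient of $\Phi/4$ for the scalar product $(f,g)+\alpha(f_t,g_t)$ on $H^1$. The new norm dominates the old one, so (\ref{bound}) and (a)--(c) remain valid. The only change is that $W_\zeta$ must be restricted to $\kappa=0$. This suffices for the extraction step, because $Vw(\tau,\kappa)\le C\|w\|_{H^1}/|\kappa|$. Thus the alternative in (i), the test $\Phi(f_N)>\Lambda/2$ and statement (ii) hold for that scheme too, with normalization and stability understood in the new scalar product.

Let us turn to (iii). Let $A$ be any soliton with $d_0\ge0$, and write
\[
u=T_rA,\qquad\rho=|u|^2,\qquad j=\mathrm{Im}(u^*u_t),\qquad m(r)=\int\rho^2dt,\qquad\Phi=\Phi(A)=\langle m\rangle .
\]
By (\ref{sol}), $\Phi$ equals the denominator in (\ref{width}). The continuity equation $\rho_r=-2j_t$ gives $m_r=4\int j\rho_t\,dt$.

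Two exact identities are combined. The first is of Pohozaev type. The soliton is a critical point of $(\lambda\|f\|^2+d_0\|f_t\|^2)/2-\Phi(f)/4$. Under the dilation $A\to\nu^{1/2}A(\nu t)$ the value $\Phi$ becomes $(\nu s)^{-1}\int_{-\nu^2a}^{\nu^2a}m\,dr$. Differentiation at $\nu=1$ yields
\begin{equation}\label{poh}
m(a)+m(-a)=\Phi+4d_0\|A_t\|^2\ge\Phi .
\end{equation}
The second identity comes from (\ref{zero}). Define real functions $R$ and $Y$ by $u^*T_rXA=R+iY$. Take the scalar product of (\ref{zero}) with $iXA$ and use (\ref{hess}):
\begin{equation}\label{RY}
\Big\langle\int(R^2+3Y^2)\,dt\Big\rangle=(XA,XQ(A)).
\end{equation}

For $X=t$ one has $T_r(tA)=(t+2ir\partial_t)u$, so that
\[
R=t\rho-2rj,\qquad Y=r\rho_t,\qquad\int RY\,dt=-\frac r2\,m-\frac{r^2}2\,m_r=-\frac r2\,(rm)_r .
\]
By (\ref{sol}) and integration by parts, the right side of (\ref{RY}) equals $\mathcal N-d_0\|A\|^2$, where $\mathcal N$ is the numerator in (\ref{width}). Put $M(r)=m(r)+m(-r)$. The inequality $R^2+3Y^2\ge2\sqrt3\,|RY|$ then gives
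\begin{equation}\label{var}
\mathcal N\ge\sqrt3\,\big\langle|r(rm)_r|\big\rangle\ge\frac{\sqrt3}{s}\int_0^ar\,|(rM)_r|\,dr .
\end{equation}
Thus $rM(r)$ would be nearly constant for a narrow soliton, except at small $r$. But (\ref{poh}) forbids this, since $M(a)\ge\Phi$ while $\int_0^aM\,dr=2a\Phi$. To make the statement quantitative, let $b=a/e^2$ and $\chi(r)=b\ln(er/b)$ for $b/e\le r\le a$. Then $0\le\chi\le r$, $\chi(b/e)=0$ and $\chi(a)=3b$. Integrating by parts,
\[
\int_0^ar\,|(rM)_r|\,dr\ge\int_{b/e}^a\chi\,(rM)_r\,dr=3ab\,M(a)-b\int_{b/e}^aM\,dr\ge ab\,\Phi=\frac{s^2\Phi}{4e^2}.
\]
Together with (\ref{var}) this proves (\ref{width}).

From now on let $d_0=0$. By rescaling and applying some $W_\zeta$, one may assume that $\|A\|=1$ and that the mean time and mean frequency vanish. Then $\lambda=\Phi$, and the right side of (\ref{RY}) is $\lambda\|XA\|^2$. For $X=-i\partial_t$ one has $R=j$, $Y=-\rho_t/2$ and $\int RY\,dt=-m_r/8$. Therefore (\ref{RY}) and (\ref{poh}) give
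\[
\lambda\,\Delta\omega^2\ge\frac{\sqrt3}{4s}\int_{-a}^a|m_r|\,dr\ge\frac{\sqrt3}{4s}\big[2\max m-m(a)-m(-a)\big]\ge\frac{\sqrt3\,\lambda}{4s}.
\]
This completes the proof of (iii).

To prove (iv), use $g=XA$ in (\ref{stab}). This is allowed because the pulse is centered. By (\ref{hess}), $\langle\int(3R^2+Y^2)dt\rangle\le\lambda\|XA\|^2$. Comparison with (\ref{RY}) shows that $\langle\int R^2dt\rangle\le\langle\int Y^2dt\rangle$, and hence
\[
3\Big\langle\int Y^2dt\Big\rangle\le\lambda\|XA\|^2\le4\Big\langle\int Y^2dt\Big\rangle .
\]
With $J(r)=\int\rho_t^2\,dt$, the two choices of $X$ give
\begin{equation}\label{JJ}
\tfrac34\langle J\rangle\le\lambda\,\Delta\omega^2\le\langle J\rangle,\qquad\lambda\,\Delta t^2\le4\langle r^2J\rangle\le s^2\langle J\rangle .
\end{equation}
So $\Delta t^2\le\frac43s^2\Delta\omega^2$, which is the left inequality in (\ref{window}).

For the right inequality, $\lambda$ is estimated from both sides. One has
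\[
\int e^{-i\nu t}\rho\,dt=\int\hat A(\omega+\nu/2)\,\hat A^*(\omega-\nu/2)\,e^{-2ir\nu\omega}d\omega .
\]
Plancherel's theorem in $t$ and in $r$ then gives the identity of Ozawa and Tsutsumi \cite{ot},
\[
\int_{\mathbb R}J\,dr=\frac12\iint|\omega-\omega'|\,|\hat A(\omega)|^2|\hat A(\omega')|^2d\omega\,d\omega' .
\]
Let $H(\omega)$ be the distribution function of $|\hat A|^2$. The right side equals $\int\omega\,(2H-1)\,dH$, which is at most $\Delta\omega/\sqrt3$ by the Cauchy-Schwarz inequality. Now (\ref{JJ}) yields
\begin{equation}\label{up}
\lambda\le\frac1{\sqrt3\,s\,\Delta\omega}.
\end{equation}

For the opposite estimate let $m_2(r)=\int t^2\rho\,dt$, $c=\sqrt{5m_2}$ and $\rho_0=3(c^2-t^2)_+/(4c^3)$. Then $\int\rho\rho_0\,dt\ge3/(5c)=\int\rho_0^2\,dt$. Integrating $\rho^2\ge2\rho\rho_0-\rho_0^2$ gives the classical bound $m\ge3/(5\sqrt{5m_2})$. The function $m_2(r)$ is a quadratic polynomial whose even part is $\Delta t^2+4r^2\Delta\omega^2$. By convexity of $x^{-1/2}$, applied to each pair $\pm r$,
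\begin{equation}\label{low}
\lambda=\langle m\rangle\ge\frac3{5\sqrt5}\Big\langle\big(\Delta t^2+4r^2\Delta\omega^2\big)^{-1/2}\Big\rangle
=\frac3{5\sqrt5}\,\frac{\operatorname{arcsinh}(s\Delta\omega/\Delta t)}{s\,\Delta\omega}.
\end{equation}
Comparing (\ref{up}) with (\ref{low}) proves (\ref{window}).

Thus the question about narrow solitons raised in \cite{l2000} has a negative answer at zero average dispersion, with the width measured in the rms sense. If $\beta$ is defined as $1/(2\Delta t^2)$, every soliton obeys $\beta s\le2e^2/\sqrt3<8.54$. This holds whether or not the soliton is Gaussian-like, real or stable. It applies also to each component in (\ref{split}), so no initial pulse, however short, can produce a narrow soliton. For $d_0>0$, inequality (\ref{width}) shows that $A$ and $A_t$ cannot both be narrow. On the open set $\Phi(f_0)>\Lambda\|f_0\|^4/2$ the iteration always converges. By (ii), (iv) and Baire's theorem, for a dense set of these pulses the limit lies in the window (\ref{window}), which contains the estimate $2.393$ of \cite{l2000}.

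Several points are not decided by these arguments. Splitting has not been excluded for pulses whose iterates never pass the test, which may include Gaussians outside the stated range. The exponent $\gamma$ is not computed. Uniqueness of the limit is neither used nor asserted, and (ii) does not guarantee stability of the limit for a prescribed initial pulse. Negative average dispersion, for which the inequality in (\ref{poh}) is reversed, requires a separate treatment.

\end{document}
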